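\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\renewcommand{\S}{{\mathcal S}}

\begin{document}
\title[Real Paley--Wiener theorems by iteration]
{Real Paley--Wiener theorems by iterating one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen and de Jeu proved that $\|P(\partial)^nf\|_p^{1/n}$ converges to the supremum of $|P(i\lambda)|$ over the support of the Fourier transform of $f$, for every complex polynomial $P$, when $f$ is a Schwartz function or a band-limited $L^p$-function on $\R^d$. We give a short proof in which the upper and the lower bound come from iterating the same inequality for a single application of $P(\partial)$. No power of the symbol is differentiated or inverted, and neither decay estimates nor duality are used. The argument covers all functions whose derivatives are in $L^p$, so that the two cases become one theorem. We also recover the pointwise versions, and obtain the interpretation as a local spectral radius formula that Andersen and de Jeu conjectured.
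\end{abstract}
\maketitle

\section{Introduction and overview}\label{sec:intro}

Real Paley--Wiener theorems locate the support of a Fourier transform $\F f$ by measuring how fast the derivatives of $f$ grow with their order. The subject goes back to Bang \cite{Ba1} and Tuan. Its central formula, in the generality reached by Andersen and de Jeu \cite[Theorems~2.5 and~2.6]{AdJ}, is the equality in $[0,\infty]$
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\|P(\partial)^nf\|_p^{1/n}=\sup_{\lambda\in\supp\F f}|P(i\lambda)|.
\end{equation}
Here $P$ is any complex polynomial on $\R^d$, $1\le p\le\infty$, all $P(\partial)^nf$ $(n\geq0)$ are in $L^p(\R^d)$, and one of the following holds:
\begin{enumerate}
\item[(i)] $f$ is a Schwartz function;
\item[(ii)] $\F f$ has compact support;
\item[(iii)] all sets $\{\lambda\in\R^d:|P(i\lambda)|\le R\}$ are compact.
\end{enumerate}

If $f$ is an absolutely convergent sum of eigenfunctions of $P(\partial)$, each extracted from $f$ by a bounded operator commuting with $P(\partial)$, then a formula of this kind is immediate. One term gives the lower bound, and the triangle inequality gives the upper bound. This is how discrete transforms are treated in \cite{AdJ2}. Our observation is that the same reasoning works on $\R^d$, with approximate eigenfunctions. When $\F g$ is supported close to $\lambda$, Bernstein's inequality gives
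\[
\|P(\partial)g-P(i\lambda)g\|_p\le\eps\|g\|_p.
\]
The hypothesis on $g$ is inherited by $P(\partial)g$. Hence the inequality can be iterated with the \emph{same} $\eps$, and every application of $P(\partial)$ multiplies the norm by a factor within $\eps$ of $|P(i\lambda)|$. This replaces the estimates for the derivatives of $P(i\lambda)^{n}$ and $P(i\lambda)^{-n}$ on which the proof in \cite{AdJ} rests.

Section~\ref{sec:realPW} contains the whole proof of \eqref{eq:main}, including that of the inequality above. The later sections are complements. Section~\ref{sec:pointwise} treats the pointwise theorems of \cite{AdJ} for Schwartz functions and distributions. Section~\ref{sec:comparison} compares the proof with earlier ones and records where its ingredients come from. In Section~\ref{sec:local} the same inequality is used to prove \cite[Conjecture~5.5]{AdJ}.

\bigskip

\textit{Notations and preliminaries.}
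Throughout, $1\le p\le\infty$, and $P$ is a complex polynomial of degree at most $s$, where $s\ge1$. We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $t_+=\max(t,0)$. On $\R^d$ we use the norm $|x|=\max_j|x_j|$, with closed balls $B(\lambda,\delta)$. Derivatives are distributional, and $\|u\|_p=\infty$ for a distribution $u\notin L^p(\R^d)$.

We take $\F f(\lambda)=\int f(x)e^{-i\lambda\cdot x}\,dx$, extended to tempered distributions, and call $\spec f=\supp\F f$ the spectrum of $f$. Differentiation does not enlarge the spectrum. Convolution of $f\in L^p(\R^d)$ with $h\in\S(\R^d)$ commutes with differentiation, multiplies $\F f$ by $\F h$, and satisfies Young's inequality $\|h*f\|_p\le\|h\|_1\|f\|_p$. For $\lambda\in\R^d$ and $\delta>0$ put
\[
h_{\lambda,\delta}(x)=\delta^de^{i\lambda\cdot x}h(\delta x).
\]
Then $\|h_{\lambda,\delta}\|_1=\|h\|_1$ and $\F h_{\lambda,\delta}(\xi)=\F h((\xi-\lambda)/\delta)$.

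Finally, fix $\phi\in\S(\R^d)$ such that $\F\phi$ is supported in $B(0,1)$ and its translates by $\Z^d$ sum to $1$. In particular $\F\phi(0)=1$. Thus $\phi_{\lambda,\delta}*f$ has spectrum in $\spec f\cap B(\lambda,\delta)$, and it is non-zero whenever $\lambda\in\spec f$.

\section{Real Paley--Wiener theorems in $L^p$}\label{sec:realPW}

We keep the notation of \cite{AdJ} for the right hand side of \eqref{eq:main}.

\begin{definition}
For a tempered distribution $f$, put $R(P,\F f)=\sup_{\lambda\in\spec f}|P(i\lambda)|$, the supremum of the empty set being $0$.
\end{definition}

Everything will follow from the next lemma.

\begin{lemma}\label{lem:step}
There is a constant $C_P\ge1$ with the following property. Let $\lambda\in\R^d$, $0<\delta\le1$ and $\eps\ge C_P\,\delta(1+|\lambda|)^{s-1}$. If $g\in L^p(\R^d)$ has spectrum in $B(\lambda,\delta)$, then
\begin{equation}\label{eq:step}
\|P(\partial)g-P(i\lambda)g\|_p\le\eps\|g\|_p,
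\end{equation}
and consequently, for all $n\in\N$,
\begin{equation}\label{eq:iterated}
(|P(i\lambda)|-\eps)_+^n\,\|g\|_p\le\|P(\partial)^ng\|_p\le(|P(i\lambda)|+\eps)^n\,\|g\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in\S(\R^d)$ with $\F h=1$ on $B(0,2)$, so that $g=h_{\lambda,\delta}*g$. Differentiating the kernel gives $P(\partial)g-P(i\lambda)g=u_{\lambda,\delta}*g$, where
\[
u=P(i\lambda+\delta\partial)h-P(i\lambda)h=\sum_{\alpha\ne0}\frac{P^{(\alpha)}(i\lambda)}{\alpha!}\,(\delta\partial)^\alpha h .
\]
Each term of this finite sum contains a factor $\delta$, and $\deg P^{(\alpha)}\le s-1$. Hence $\|u\|_1\le C_P\,\delta(1+|\lambda|)^{s-1}$, and \eqref{eq:step} follows from Young's inequality. The triangle inequality then gives \eqref{eq:iterated} for $n=1$. Since $P(\partial)g$ is again in $L^p(\R^d)$ with spectrum in $B(\lambda,\delta)$, we can iterate.
\end{proof}

For the lower bound we apply the lemma to one piece of $f$.

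\begin{proposition}\label{prop:lower}
Every $f\in L^p(\R^d)$ satisfies
\[
\liminf_{n\to\infty}\|P(\partial)^nf\|_p^{1/n}\ge R(P,\F f).
\]
\end{proposition}

\begin{proof}
Let $\lambda\in\R^d$, $0<\delta\le1$ and $g=\phi_{\lambda,\delta}*f$. Since $P(\partial)^ng=\phi_{\lambda,\delta}*P(\partial)^nf$, the left half of \eqref{eq:iterated} gives
\begin{equation}\label{eq:piece}
\bigl(|P(i\lambda)|-C_P\,\delta(1+|\lambda|)^{s-1}\bigr)_+^n\,\|\phi_{\lambda,\delta}*f\|_p\le\|\phi\|_1\|P(\partial)^nf\|_p.
\end{equation}
If $\lambda\in\spec f$, then $\phi_{\lambda,\delta}*f\ne0$. Take $n$-th roots, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

For the upper bound we apply it to all pieces, first when the spectrum is compact.

\begin{proposition}\label{prop:upper}
Let $0<\eps\le1$. If $f\in L^p(\R^d)$ has spectrum in $B(0,r)$, then
\[
\|P(\partial)^nf\|_p\le C(1+r)^{sd}\,(R(P,\F f)+\eps)^n\,\|f\|_p\qquad(n\in\N),
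\]
with $C$ independent of $f$, $r$ and $n$.
\end{proposition}

\begin{proof}
Define $\delta\le1/2$ by $2C_P\,\delta(1+r)^{s-1}=\eps$. Then $f$ is the sum of the functions $\phi_{\mu,\delta}*f$ with $\mu\in\delta\Z^d\cap B(0,r+1)$. Their number is at most
\[
(3(1+r)/\delta)^d=(6C_P/\eps)^d(1+r)^{sd}.
\]
Let $g$ be a non-zero one among them, and pick $\lambda\in\spec g$. Then $\lambda\in\spec f\subset B(0,r)$ and $\spec g\subset B(\lambda,2\delta)$. The right half of \eqref{eq:iterated} therefore gives
\[
\|P(\partial)^ng\|_p\le(R(P,\F f)+\eps)^n\,\|\phi\|_1\|f\|_p,
\]
and we add these inequalities.
\end{proof}

The constant grows only polynomially in $r$, so smoothness of $f$ can take the place of compactness of its spectrum.

\begin{theorem}\label{thm:main}
If $\Delta^mf\in L^p(\R^d)$ for all $m\in\N_0$, where $\Delta$ is the Laplacian, then for every polynomial $P$ we have, in $[0,\infty]$,
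\[
\lim_{n\to\infty}\|P(\partial)^nf\|_p^{1/n}=R(P,\F f).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lower} we may assume that $R=R(P,\F f)$ is finite, and need only bound the upper limit. For $k\in\Z^d$ let $f_k=\phi_{k,1}*f$. Inequality \eqref{eq:piece} for the Laplacian shows that
\[
\bigl(|k|^2-C_\Delta(1+|k|)\bigr)_+^m\,\|f_k\|_p\le\|\phi\|_1\|\Delta^mf\|_p\qquad(m\in\N),
\]
so $\|f_k\|_p$ decreases faster than any power of $|k|$. Hence $\sum_kf_k$ converges in $L^p(\R^d)$, and its sum is $f$, as one sees on taking Fourier transforms. We differentiate this series termwise, in the sense of distributions, and apply Proposition~\ref{prop:upper} to $f_k$ with $r=|k|+1$. For $0<\eps\le1$ this gives
\[
\|P(\partial)^nf\|_p\le\sum_k\|P(\partial)^nf_k\|_p\le C(R+\eps)^n\sum_k(2+|k|)^{sd}\|f_k\|_p.
\]
The last sum is finite. Take $n$-th roots, let $n\to\infty$, and then let $\eps\to0$.
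\end{proof}

\begin{corollary}[Andersen--de Jeu]\label{cor:AdJ}
Formula \eqref{eq:main} holds for $f\in L^p(\R^d)$ in each of the cases \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} applies in case (i). It also applies in case (ii), where $\Delta^mf\in L^p(\R^d)$ by Proposition~\ref{prop:upper}. In case (iii), either $R(P,\F f)=\infty$ and Proposition~\ref{prop:lower} suffices, or we are in case (ii).
\end{proof}

\begin{remark}
For $p=2$ the Plancherel theorem gives $\|P(\partial)^nf\|_2\le R(P,\F f)^n\|f\|_2$. With Proposition~\ref{prop:lower}, this yields \eqref{eq:main} for every $f\in L^2(\R^d)$, as in \cite[Theorem~2.7]{AdJ}.
\end{remark}

\section{Pointwise theorems for Schwartz functions and distributions}\label{sec:pointwise}

Formula \eqref{eq:main} has pointwise companions in \cite{AdJ}. We did not need them above, but they too have short proofs. The first is \cite[Theorem~2.2]{AdJ}.

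\begin{theorem}\label{thm:Schwartz}
For $f\in\S(\R^d)$ and $0<R<\infty$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] the sequence $c_n\|(1+|x|)^{d+1}P(\partial)^nf\|_\infty$ is bounded for some numbers $c_n\ge0$ with $\liminf_n c_n^{1/n}\ge1/R$;
\item[(b)] $\|(1+|x|)^NP(\partial)^nf\|_\infty=O(n^NR^n)$ as $n\to\infty$, for every $N\in\N_0$;
\item[(c)] $R(P,\F f)\le R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) gives (a) with $c_n=n^{-d-1}R^{-n}$, and (a) gives (c) by Proposition~\ref{prop:lower} with $p=\infty$.

Assume (c). The space $V=\{g\in\S(\R^d):\spec g\subset\spec f\}$ is stable under differentiation and under multiplication by the coordinates. We show by induction on $N$ that $\|Q(x)P(\partial)^ng\|_\infty=O(n^NR^n)$ for every $g\in V$ and every monomial $Q$ of degree $N$, which implies (b). For $N=0$, Fourier inversion gives $\|P(\partial)^ng\|_\infty\le R^n\|\F g\|_1$. For the induction step, put $P_j=\partial_jP$ and multiply the product rule
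\[
x_jP(\partial)^ng=P(\partial)^n(x_jg)-nP(\partial)^{n-1}\bigl(P_j(\partial)g\bigr)
\]
by $Q(x)$. As $x_jg$ and $P_j(\partial)g$ are in $V$, the result is $O(n^{N+1}R^n)$, uniformly in $x$.
\end{proof}

For distributions, let $N\in\N_0$ and put $\|f\|_{(N)}=\|(1+|x|)^{-N}f\|_\infty$.

\begin{theorem}\label{thm:dist}
If $\|f\|_{(N)}<\infty$, then $\liminf_n\|P(\partial)^nf\|_{(N)}^{1/n}\ge R(P,\F f)$. If moreover $\spec f$ is compact, then the numbers $\|P(\partial)^nf\|_{(N)}^{1/n}$ are finite and converge to $R(P,\F f)$.
\end{theorem}

\begin{proof}
For $0<\delta\le1$, the norm $\|g\|_{(N,\delta)}=\|(1+\delta|x|)^{-N}g\|_\infty$ lies between $\|g\|_{(N)}$ and $\delta^{-N}\|g\|_{(N)}$. From $1+\delta|x-y|\le(1+\delta|x|)(1+\delta|y|)$ we obtain
\[
\|h_{\lambda,\delta}*g\|_{(N,\delta)}\le\|(1+|x|)^Nh\|_1\,\|g\|_{(N,\delta)}\qquad(h\in\S(\R^d)).
\]
With this in place of Young's inequality, the proof of Lemma~\ref{lem:step} applies to $\|\cdot\|_{(N,\delta)}$, with $C_P$ now depending on $N$ as well. Hence \eqref{eq:iterated} holds for $\|\cdot\|_{(N)}$ with an extra factor $\delta^N$ on the left and $\delta^{-N}$ on the right. Also, convolution with $\phi_{\lambda,\delta}$ is bounded for $\|\cdot\|_{(N)}$. Now repeat the proofs of Propositions~\ref{prop:lower} and~\ref{prop:upper}. The new factors do not depend on $n$, so their $n$-th roots tend to $1$.
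\end{proof}

This contains \cite[Propositions~2.10 and~2.11]{AdJ}. Indeed, if $\F f$ is compactly supported of order $N$, then $\|f\|_{(N)}<\infty$, and so $|P(\partial)^nf(x)|\le C_RR^n(1+|x|)^N$ for each $R>R(P,\F f)$. Conversely, suppose that $f$ is tempered and $\|P(\partial)^nf\|_{(N)}\le Cn^NR^n$ for $n\in\N$. The theorem, applied to $P(\partial)f$, then gives $R(P,\F f)\le R$, because the spectra of $f$ and $P(\partial)f$ agree outside the zeros of $P(i\lambda)$.

\section{Literature review}\label{sec:comparison}

Bang \cite{Ba1} proved \eqref{eq:main} for $d/dx$ on the line, using the inequalities of Kolmogorov and Bernstein and the complex Paley--Wiener theorem. Andersen \cite{An} simplified this. Bang treated monomials in several variables in \cite{Ba2}. Tuan treated polynomial operators on Schwartz functions by means of the Plancherel theorem; see \cite[Section~4]{AdJ} for references, and for the point that this argument needs real polynomials. Arbitrary polynomials were handled in \cite{AdJ}. Later work includes the extension to ultradifferentiable classes by Boiti, Jornet and Oliaro \cite{BJO}, which follows the lines of \cite{AdJ}, and a theorem for vector-valued functions on the line by Bang and Huy \cite{BH}.

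The simplest earlier proof of the full statement that we know of is the one in \cite{AdJ}. It has three parts.
\begin{enumerate}
\item For the upper bound in case (i), higher derivatives of $P(i\lambda)^n\F f$ are expanded, with an inductive formula for the derivatives of $P(i\lambda)^n$. This gives spatial decay with controlled dependence on $n$, and then an $L^p$-bound.
\item For the lower bound, a test function is divided by $P(i\lambda)^n$. A second inductive formula, now for negative powers, leads to a second decay estimate, a bound in the conjugate space, and an application of H\"older's inequality.
\item The upper bound in case (ii) is deduced from the first part by convolution.
\end{enumerate}
In Section~\ref{sec:realPW}, both inductive formulas, both decay estimates, the division and the duality are gone. The only computation with $P$ is its Taylor expansion, in which $n$ does not occur. What is added is a partition of unity, with a count of the lattice points in a cube. The bound obtained has the form $(R+\eps)^n$, which is all that \eqref{eq:main} requires. The finer bound $n^NR^n$ is recovered in Theorem~\ref{thm:Schwartz}, where our induction is a reorganization of the first part above.

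The ingredients are classical. Inequality \eqref{eq:step} is Bernstein's inequality with the origin moved to $\lambda$, and its proof by convolution and scaling is the standard one \cite[Lemma~2.1]{BCD}. Treating a multiplier as nearly constant on a small set is the device behind Wiener's lemma \cite{Wi}. That vectors with small spectrum are approximate eigenvectors is familiar from the theory of spectral subspaces \cite{Ar} and its spectral mapping theorems \cite{DLZ}. The functions $f_k$ form the uniform decomposition used for Feichtinger's modulation spaces. The closest model for the structure of our proof is \cite[Section~2]{AdJ2}, where Andersen and de Jeu argue with exact eigenvectors. Our contribution is to combine these ideas into a proof of \eqref{eq:main}, including the case of unbounded spectrum.

\section{Connection with local spectral theory}\label{sec:local}

Let $T$ be the operator $P(\partial)$ in $L^p(\R^d)$ with domain $\{u\in L^p(\R^d):P(\partial)u\in L^p(\R^d)\}$. A point $z_0\in\C$ lies outside the local spectrum $\sigma_T(f)$ if, near $z_0$, the equation $(T-z)u_z=f$ has a solution in this domain that is analytic in $z$ as an $L^p$-valued function. The operator has the single-valued extension property if, on every open disc, the only analytic solution of $(T-z)u_z=0$ is zero.

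For $p=1$, this property and the local spectra at Schwartz functions were obtained in \cite[Corollary~5.4]{AdJ}. The corresponding questions for $p>1$ are listed as open in \cite[Section~1.1]{AdJ2}. Lemma~\ref{lem:step} answers them.

\begin{theorem}\label{thm:local}
The operator $T$ has the single-valued extension property. For $f\in L^p(\R^d)$, let $\Sigma$ be the closure of $\{P(i\lambda):\lambda\in\spec f\}$. Then $\Sigma\subset\sigma_T(f)$, with equality if $\Delta^mf\in L^p(\R^d)$ for all $m\in\N_0$.
\end{theorem}

\begin{proof}
Given $\lambda$ and $\eps>0$, take any $\delta$ allowed by Lemma~\ref{lem:step}. The functions in $L^p(\R^d)$ with spectrum in $B(\lambda,\delta)$ form a closed subspace $X$. By \eqref{eq:step}, $T$ restricts to an operator $T_X$ on $X$ with $\|T_X-P(i\lambda)\|\le\eps$. The Neumann series shows that $(T_X-z)^{-1}$ exists and is analytic for $|z-P(i\lambda)|>\eps$, with
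\begin{equation}\label{eq:Neumann}
\|(T_X-z)^{-1}\|\le(|z-P(i\lambda)|-\eps)^{-1}.
\end{equation}

Suppose that $u_z$ is an analytic solution of $(T-z)u_z=0$ on a disc. Fix $\lambda$, and take $\eps$ smaller than the radius of the disc. Then $\phi_{\lambda,\delta}*u_z\in X$ vanishes on the non-empty open part of the disc where $|z-P(i\lambda)|>\eps$, hence on the whole disc. Thus $\lambda\notin\spec u_z$. As $\lambda$ is arbitrary, $u_z=0$.

Next let $\lambda\in\spec f$, and suppose that $(T-z)u_z=f$ has an analytic solution for $|z-P(i\lambda)|<2\eps$. Put $g=\phi_{\lambda,\delta}*f\neq0$ and $v_z=\phi_{\lambda,\delta}*u_z$, so that $(T_X-z)v_z=g$. Then $v_z$ and $(T_X-z)^{-1}g$ agree where both are defined. Together they form an entire function, which tends to $0$ at infinity by \eqref{eq:Neumann}. Liouville's theorem gives $g=0$, a contradiction. Since $\sigma_T(f)$ is closed, it contains $\Sigma$.

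Finally, assume that all $\Delta^mf$ are in $L^p(\R^d)$, and let $0<\eps\le1$. Split each $f_k$ from the proof of Theorem~\ref{thm:main} as in the proof of Proposition~\ref{prop:upper}. This gives $f=\sum_jg_j$ with $\sum_j\|g_j\|_p<\infty$, where $g_j$ lies in a space $X_j$ as above, belonging to $\eps$ and to a point of $\spec f$. By \eqref{eq:Neumann}, the series $u_z=\sum_j(T_{X_j}-z)^{-1}g_j$ converges uniformly on $\{z:\operatorname{dist}(z,\Sigma)>2\eps\}$. Its sum is analytic there and satisfies $(P(\partial)-z)u_z=f$ as distributions, so it lies in the domain of $T$. Letting $\eps\to0$, we find $\sigma_T(f)\subset\Sigma$.
\end{proof}

The following consequence is \cite[Conjecture~5.5]{AdJ}.

\begin{corollary}
If $P(\partial)^nf\in L^p(\R^d)$ for all $n\in\N_0$, and one of \textup{(i)}, \textup{(ii)}, \textup{(iii)} holds, then
\[
\lim_{n\to\infty}\|T^nf\|_p^{1/n}=\sup\{|z|:z\in\sigma_T(f)\}.
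\]
\end{corollary}

\begin{proof}
The limit is $R(P,\F f)$ by Corollary~\ref{cor:AdJ}. In cases (i) and (ii) we have $\sigma_T(f)=\Sigma$. In case (iii), either we are in case (ii), or $\Sigma$ is unbounded and both sides are infinite.
\end{proof}

\end{document}
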